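\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Payoff Information and Patient Stability\\ in Signaling Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fudenberg and He (2020) show that when learners know their opponents' payoffs, every quasi-strict \emph{uniform rationality-compatible equilibrium} (\emph{uRCE}) of a signaling game has the same path as a long-run outcome of patient Bayesian learning. We give a short, self-contained proof. The receivers' prior is a large fictitious sample from a sender strategy that is near the equilibrium and respects type compatibility. Because such strategies form a convex set, one second-moment bound controls the receivers after every signal, whether frequent or rare. A threshold on Gittins indices controls the senders. The proof also gives a rate at which steady states approach the equilibrium path.

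\medskip
\noindent JEL classification codes C72, C73, D83
\end{abstract}

\section{Introduction}

An equilibrium of a signaling game can depend on what the receiver would infer from a signal that nobody sends. Learning models explain where these inferences come from: inexperienced senders try unfamiliar signals, some types try them more than others, and receivers see the results. To show that an equilibrium survives this process, one must construct steady states near it. This requires controlling what receivers believe after signals that they may have seen many times, a few times, or never.

The main result of Fudenberg and He (2020, Theorem 2) does this for agents who know each other's payoff functions. It says that every quasi-strict uRCE is path-equivalent to a rationally patiently stable profile. This paper gives a simpler proof of that theorem, with the same hypotheses and the same learning model.

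The main simplification concerns the receivers. Let $X$ be the set of sender strategies that are near the equilibrium and in which more compatible types send each signal more often. We give the receivers a prior that amounts to $K$ fictitious observations of one strategy $\bar\rho\in X$. After $n$ real observations of another strategy $\pi_1\in X$, a receiver's pooled counts are on average those of
\[
\frac{K\bar\rho+n\pi_1}{K+n},
\]
which lies in $X$ by convexity. By Chebyshev's inequality, the probability that his belief after a signal strays from the one this mixture induces is at most a constant divided by the expected pooled count of the signal. The fictitious sample makes this count large for every relevant signal at every age. On the equilibrium path, the real sample sends it to infinity.

For the senders, we use a single event: the Gittins index of the equilibrium signal never falls much below the equilibrium payoff. On this event a sender uses another signal only while its index is too high, and Chebyshev's inequality bounds the chance of that. Together the two estimates show that when lifetimes are long, the composition of the two populations' responses maps $X$ close to the equilibrium. So one set $X$ serves for the whole fixed-point argument.

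Apart from Chebyshev's inequality, the proof takes three classical results as given: the Gittins index theorem, the maximal inequality for sample means, and Brouwer's theorem. It cites no lemma from the literature on learning in games.

\subsection{Related Literature}

The closest work is Fudenberg and He (2020), and we know of no other proof of their theorem.\footnote{Result numbers refer to the arXiv version dated November 25, 2019.} We keep their plan of combining confident Dirichlet priors with a fixed point among compatible strategies. Their proof has four lemmas. Their Lemma 1, which orders the types' experiments, is stated without proof by analogy with earlier work. Their Lemma 2 treats the senders using three results of Fudenberg and Levine (2006) and five classes of exceptional histories. Their Lemma 3 treats off-path beliefs by spacing the prior weights along the compatibility order, and applies Chebyshev's inequality to each ranked pair of types, separately for rare and frequent signals. Their Lemma 4 treats on-path beliefs. A shrinking sequence of invariant sets then gives the theorem. Here, Lemma \ref{lem:receiver} replaces both receiver lemmas with one estimate that never compares two types, and Lemma \ref{lem:sender} replaces the sender lemma and the three results behind it.

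Our Lemma \ref{lem:order} is their Lemma 1, and its two ideas are due to Fudenberg and He (2018): write an index as the payoff against a mixed action, and couple the types through responses drawn in advance. Fudenberg and He (2021) extend the coupling to other index policies. We give a full proof, in which the coupling step is a short minimal-counterexample argument.

The steady-state model originates with Fudenberg and Levine (1993). Fudenberg and Levine (2006) use a confident prior and a maximal inequality to keep agents on the equilibrium path, and we borrow that idea. Reading a Dirichlet prior as a fictitious sample is familiar from fictitious play (Fudenberg and Kreps, 1993). Clark and Fudenberg (2021) and Clark, Fudenberg, and He (2022) study stability in related models, and Fudenberg, He, and Imhof (2017) study posteriors about rare events.

Finally, Fudenberg and He (2026) compute limiting experimentation frequencies when senders consider every response possible and patience keeps pace with lifetime. Two of their tools, described in their Section 4.2, have counterparts here. They compare indices with thresholds near the equilibrium payoff, and they bound a receiver's posterior error in terms of how often he expects to see the signal. Lemma \ref{lem:receiver} counts the prior as part of the sample, so it also applies to signals that are never seen.

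\section{Uniform Rationality-Compatible Equilibrium}

The definitions in this section and the model in the next are those of Fudenberg and He (2020).

\subsection{Notation}

A sender (she) has a type $\theta\in\Theta$, drawn from a full-support distribution $\lambda$, and sends a signal $s\in S$. A receiver (he) sees $s$ and takes an action $a\in A$. All three sets are finite. Payoffs $u_1(\theta,s,a)$ and $u_2(\theta,s,a)$ extend linearly to mixed actions, and we normalize $u_1$ to take values in $[0,1]$.

For $P\subseteq\Delta(\Theta)$, let $\BR(P,s)$ be the set of actions that are optimal after $s$ for some belief in $P$, and let $A_s^{\BR}:=\BR(\Delta(\Theta),s)$. Let $S_\theta$ be the set of signals that are optimal for $\theta$ against some receiver strategy, and let $\Theta_s:=\{\theta:s\in S_\theta\}$. The sets of \emph{rational} strategies are
\[
\Pi_1^\bullet:=\prod_\theta\Delta(S_\theta),\qquad
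\Pi_2^\bullet:=\prod_s\Delta(A_s^{\BR}).
\]
For a sender strategy $\rho$, write $\rho(s):=\sum_\theta\lambda(\theta)\rho(s\mid\theta)$. When $\rho(s)>0$, the posterior after $s$ is $p_\rho(\theta\mid s):=\lambda(\theta)\rho(s\mid\theta)/\rho(s)$. A signal is \emph{on-path} in a profile $\pi^*$ if $\pi_1^*(s)>0$. Two profiles are \emph{path-equivalent} if they have the same sender strategy and the same responses to on-path signals.

\subsection{Compatibility and Quasi-Strict uRCE}

\begin{defn}
Write $\theta'\succsim_s\theta''$ if $s$ is the unique best response of $\theta'$ to each $\pi_2\in\Pi_2^\bullet$ against which $s$ is a best response of $\theta''$. The \emph{uniformly rationality-compatible beliefs} after $s$ are
\[
\hat P(s):=\left\{p\in\Delta(\Theta_s):\ \frac{p(\theta')}{\lambda(\theta')}\ge\frac{p(\theta'')}{\lambda(\theta'')}\ \text{ whenever }\theta'\succsim_s\theta''\right\}.
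\]
\end{defn}

The set $\hat P(s)$ is compact, and it may be empty.

\begin{defn}\label{def:urce}
A Nash equilibrium $\pi^*$ is a \emph{quasi-strict uRCE} if:
\begin{enumerate}
\item[(i)] each type $\theta$ has a unique best response $s_\theta$ to $\pi_2^*$, whose payoff we call $v_\theta$;
\item[(ii)] after each on-path $s$, the receiver has a unique best response $a_s$ to $p_{\pi_1^*}(\cdot\mid s)$;
\item[(iii)] $u_1(\theta,s,a)<v_\theta$ for all $\theta$, all off-path $s$, and all $a\in\BR(\hat P(s),s)$.
\end{enumerate}
\end{defn}

\section{Steady-State Learning with Payoff Knowledge}

\subsection{Agents and Priors}

A unit mass of receivers is randomly matched each period with a unit mass of senders, a share $\lambda(\theta)$ of whom have type $\theta$ for life. Agents survive each period with probability $\gamma$ and are replaced by newborns, so a share $(1-\gamma)\gamma^t$ of each population has age $t\ge0$. They discount at rate $\delta$ and so maximize expected payoffs with effective discount factor $\beta:=\delta\gamma$. Only values near $1$ matter, so we take $0<\delta,\gamma<1$. After a match, both agents see its type, signal, and action.

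Each agent treats the other population's strategy as constant and unknown. All senders start with a prior $g_1$ on $\Pi_2^\bullet$, and all receivers with a prior $g_2$ on $\Pi_1^\bullet$. The pair $g=(g_1,g_2)$ is \emph{regular} if two conditions hold. First, $g_1$ is independent across signals and has a continuous, positive density on the relative interior of $\Pi_2^\bullet$. Second, $g_2$ is independent across types, and each marginal density is a Dirichlet density times a function that is uniformly continuous and bounded away from zero on the relative interior of $\Delta(S_\theta)$. The priors we construct are products of Dirichlet distributions, so they are regular.

For each $(g,\delta,\gamma)$, fix any deterministic optimal policies. A receiver's action does not affect what he learns, so he best responds to his current belief. After a signal that he considers impossible, he takes some action in $A_s^{\BR}$.

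\subsection{Aggregate Responses and Rational Patient Stability}

Against fixed strategies $\pi_2\in\Pi_2^\bullet$ and $\pi_1\in\Pi_1^\bullet$, the \emph{aggregate responses} average play over ages:
\begin{align*}
\R_1[\pi_2](s\mid\theta)&:=(1-\gamma)\sum_{t\ge0}\gamma^t\,\Prob_{\pi_2}(\text{type $\theta$ sends $s$ at age $t$}),\\
\R_2[\pi_1](a\mid s)&:=(1-\gamma)\sum_{t\ge0}\gamma^t\,\Prob_{\pi_1}(\text{a receiver of age $t$ would answer $s$ with $a$}).
\end{align*}
Each probability is a polynomial in the opponents' strategy and the series converge uniformly, so $\R_1$ and $\R_2$ are continuous.

\begin{defn}
A profile $\pi$ is a \emph{steady state} for $(g,\delta,\gamma)$ if $\pi_1=\R_1[\pi_2]$ and $\pi_2=\R_2[\pi_1]$. It is \emph{$\delta$-stable under $g$} if it is a limit of steady states for $(g,\delta,\gamma_k)$ with $\gamma_k\to1$. It is \emph{rationally patiently stable} if, for some regular $g$, it is a limit of profiles that are $\delta_k$-stable under $g$ with $\delta_k\to1$.
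\end{defn}

\subsection{The Senders' Bandit Problem}\label{sec:bandit}

Given $\pi_2$, we can generate a sender's history as follows. Independently for each signal $s$, draw an infinite i.i.d.\ \emph{list} of responses from $\pi_2(\cdot\mid s)$, and answer her $k$th use of $s$ with the $k$th entry. Let $T_\theta(s,k)$ be the age at which type $\theta$ sends $s$ after exactly $k$ earlier uses of it, with $T_\theta(s,k)=\infty$ if this never happens. Then $T_\theta(s,k)\ge k$, and with $\gamma^\infty:=0$,
\begin{equation}\label{eq:R1}
\R_1[\pi_2](s\mid\theta)=(1-\gamma)\sum_{k\ge0}\E\big[\gamma^{T_\theta(s,k)}\big].
\end{equation}

Because $g_1$ is independent across signals, the signals are independent arms of a bandit. The \emph{Gittins index} of $s$ after the first $k$ entries of its list is
\begin{equation}\label{eq:index}
G_\theta(s,k):=\sup_{\tau\ge1}\frac{\tilde\E\big[\sum_{0\le t<\tau}\beta^t u_1(\theta,s,\tilde a_t)\big]}{\tilde\E\big[\sum_{0\le t<\tau}\beta^t\big]}.
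\end{equation}
Here $\tilde a_0,\tilde a_1,\dots$ are the later responses to $s$, and $\tilde\E$ is the sender's subjective expectation given the first $k$ entries. The supremum is over stopping times, so the event $\{\tau>t\}$ depends only on $\tilde a_0,\dots,\tilde a_{t-1}$. The symbols $\Prob$ and $\E$ always refer to the true distribution.

The index theorem (Gittins and Jones, 1974; Gittins, 1979; Berry and Fristedt, 1985, Chapter 6) concerns finitely many independent arms with bounded rewards and geometric discounting. It says that a policy is optimal if and only if, with subjective probability one, it always selects an arm of highest index. Every finite sequence of responses from $A_s^{\BR}$ has positive subjective probability, so our senders always send a signal of highest index.

\section{Quasi-Strict uRCE Are Rationally Patiently Stable}

Define
\[
h(\gamma):=(1-\gamma)\sum_{n\ge0}\frac{\gamma^n}{n+1}=\frac{1-\gamma}{\gamma}\log\frac1{1-\gamma},
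\]
which tends to $0$ as $\gamma\to1$. The first sentence below is the theorem of Fudenberg and He (2020), and the rest is the quantitative form that our proof gives.

\begin{thm}\label{thm:main}
Every quasi-strict uRCE $\pi^*$ is path-equivalent to a rationally patiently stable profile. More precisely, there are a regular prior $g$ and constants $M_\delta$ such that, for each $\delta$ and all $\gamma$ close enough to $1$, some steady state $\pi$ for $(g,\delta,\gamma)$ satisfies
\[
\pi_1(s_\theta\mid\theta)\ge1-M_\delta h(\gamma)\quad\text{and}\quad\pi_2(a_s\mid s)\ge1-M_\delta h(\gamma)
\]
for every type $\theta$ and every signal $s$ that is on-path in $\pi^*$.
\end{thm}

The theorem follows from the four lemmas below, and all proofs are in the Appendix. Fix a quasi-strict uRCE $\pi^*$. From now on, ``on-path'' refers to $\pi^*$.

\subsection{A Convex Set of Sender Strategies}

Let $D_s:=\{a_s\}$ if $s$ is on-path and $D_s:=\BR(\hat P(s),s)$ otherwise. By Definition \ref{def:urce}, these actions strictly deter deviations, so we can fix $\eta\in(0,1)$ with
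\begin{equation}\label{eq:gap}
u_1(\theta,s,a)\le v_\theta-3\eta\qquad\text{whenever }s\ne s_\theta\text{ and }a\in D_s.
\end{equation}
The \emph{compatible} sender strategies, and the signals that they can use, are
\begin{align*}
C&:=\{\rho\in\Pi_1^\bullet:\rho(s\mid\theta')\ge\rho(s\mid\theta'')\text{ whenever }\theta'\succsim_s\theta''\},\\
S^+&:=\{s:\rho(s)>0\text{ for some }\rho\in C\}.
\end{align*}
Near $\pi_1^*$, compatible strategies lead the receiver to choose from $D_s$, even if his beliefs are slightly wrong.

\begin{lem}\label{lem:static}
There are $\epsilon,\zeta\in(0,1/2)$ such that the compact convex set
\[
X:=\{\rho\in C:\rho(s_\theta\mid\theta)\ge1-\epsilon\text{ for all }\theta\}
\]
has the following properties.
\begin{enumerate}
\item[(a)] Some $\bar\rho\in X$ has $\bar\rho(s)>0$ for every $s\in S^+$. In particular, $X$ is nonempty and $S^+$ contains the on-path signals.
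\item[(b)] Suppose $\rho\in X$, $\rho(s)>0$, and $w\in\mathbb R^\Theta$ is within $\zeta$ of $p_\rho(\cdot\mid s)$ in each coordinate. Then every action that maximizes $\sum_\theta w_\theta u_2(\theta,s,a)$ lies in $D_s$.
\end{enumerate}
\end{lem}

\begin{example}
Suppose $\pi^*$ is a pooling equilibrium and $S_\theta=S$ for all $\theta$. Any strategy in which all types behave alike is then compatible. So $\bar\rho$ can have every type send the pooling signal with probability $1-\epsilon$ and a uniformly random signal otherwise, whatever the relations $\succsim_s$ are. \hfill$\blacklozenge$
\end{example}

\subsection{$\R_1$ Respects Compatibility}

\begin{lem}\label{lem:order}
For every regular $g_1$, all $\delta,\gamma$, and every $\pi_2\in\Pi_2^\bullet$, we have $\R_1[\pi_2]\in C$.
\end{lem}

Let two types with $\theta'\succsim_s\theta''$ face the same lists. If $\theta'$ ever fell behind in her use of $s$, there would be another signal $r$ and a common stock of data about $s$ and $r$ at which $\theta''$ sends $s$ and $\theta'$ sends $r$. Compatibility rules this out. The lemma also shows that signals outside $S^+$ are never sent, so we need not control the responses to them.

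\subsection{$\R_2$ under a Fictitious-Sample Prior}

\begin{lem}\label{lem:receiver}
There are a regular $g_2$ and a constant $c$ such that, for all $\delta,\gamma$ and every $\pi_1\in X$, the strategy $\pi_2=\R_2[\pi_1]$ satisfies
\begin{align}
\pi_2(D_s\mid s)&\ge1-\eta&&\text{for every }s\in S^+,\label{eq:deter}\\
\pi_2(a_s\mid s)&\ge1-c\,h(\gamma)&&\text{for every on-path }s.\label{eq:onpath}
\end{align}
\end{lem}

The fictitious sample contains the types in proportion to $\lambda$, as the real sample does on average. Every type's strategy is therefore mixed with $\bar\rho$ in the same proportion, which is what lets us use the convexity of $X$.

\subsection{$\R_1$ and an Index Threshold}

\begin{lem}\label{lem:sender}
There are a regular $g_1$ and constants $c_\delta$ such that, for all $\delta,\gamma$, every $\pi_2\in\Pi_2^\bullet$ satisfying \eqref{eq:deter}, and every $\theta$,
\[
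1-\R_1[\pi_2](s_\theta\mid\theta)\le\frac{1-\pi_2(a_{s_\theta}\mid s_\theta)}{\eta}+c_\delta\,h(\gamma).
\]
\end{lem}

The first term covers senders who are discouraged by bad draws after their equilibrium signal. The second covers everyone else's experiments. The prior has to be confident only about on-path responses, and we take it to be uniform off the path.

\section{Conclusion}

The stability of a quasi-strict uRCE comes down to three facts. Optimal experimentation keeps the senders' play in a convex set. A receiver whose prior is a large sample from that set is unlikely to hold beliefs far from those the set generates. Senders who face deterring responses spend almost all of a long life on the equilibrium path. None of these requires knowing how often an off-path signal is sent. Like the original proof, ours uses strict incentives, and it leaves open which uRCE with payoff ties are rationally patiently stable.

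\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Berry, D. A. and B. Fristedt} (1985): \emph{Bandit Problems: Sequential Allocation of Experiments}, Chapman and Hall.

\textsc{Clark, D. and D. Fudenberg} (2021): ``Justified Communication Equilibrium,'' \emph{American Economic Review}, 111, 3004--3034.

\textsc{Clark, D., D. Fudenberg, and K. He} (2022): ``Observability, Dominance, and Induction in Learning Models,'' arXiv:2201.00776.

\textsc{Fudenberg, D. and K. He} (2018): ``Learning and Type Compatibility in Signaling Games,'' \emph{Econometrica}, 86, 1215--1255.

\textsc{Fudenberg, D. and K. He} (2020): ``Payoff Information and Learning in Signaling Games,'' \emph{Games and Economic Behavior}, 120, 96--120; arXiv:1709.01024.

\textsc{Fudenberg, D. and K. He} (2021): ``Player-Compatible Learning and Player-Compatible Equilibrium,'' \emph{Journal of Economic Theory}, 194; arXiv:1712.08954.

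\textsc{Fudenberg, D. and K. He} (2026): ``Off-Path Experimentation and Equilibrium Selection,'' arXiv:2612.39646.

\textsc{Fudenberg, D., K. He, and L. A. Imhof} (2017): ``Bayesian Posteriors for Arbitrarily Rare Events,'' \emph{Proceedings of the National Academy of Sciences}, 114, 4925--4929.

\textsc{Fudenberg, D. and D. M. Kreps} (1993): ``Learning Mixed Equilibria,'' \emph{Games and Economic Behavior}, 5, 320--367.

\textsc{Fudenberg, D. and D. K. Levine} (1993): ``Steady State Learning and Nash Equilibrium,'' \emph{Econometrica}, 61, 547--573.

\textsc{Fudenberg, D. and D. K. Levine} (2006): ``Superstition and Rational Learning,'' \emph{American Economic Review}, 96, 630--651.

\textsc{Gittins, J. C.} (1979): ``Bandit Processes and Dynamic Allocation Indices,'' \emph{Journal of the Royal Statistical Society, Series B}, 41, 148--177.

\textsc{Gittins, J. C. and D. M. Jones} (1974): ``A Dynamic Allocation Index for the Sequential Design of Experiments,'' in \emph{Progress in Statistics}, North-Holland, 241--266.
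\par\endgroup

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:static}}

\begin{proof}
By Bayes' rule, $p_\rho(\cdot\mid s)\in\hat P(s)$ whenever $\rho\in C$ and $\rho(s)>0$. So $D_s\neq\varnothing$ for every $s\in S^+$.

(a) Take a rational receiver strategy that answers $s$ with an action in $D_s$ whenever $D_s\ne\varnothing$, and take a pure best response of the sender to it. This best response lies in $C$ by the definitions of $S_\theta$ and $\succsim_s$, so it uses only signals in $S^+$. By \eqref{eq:gap}, type $\theta$ strictly prefers $s_\theta$ to every other such signal. The best response is therefore $\pi_1^*$, which shows that $\pi_1^*\in C$. Since $C$ is convex, some $\rho\in C$ has $\rho(s)>0$ for all $s\in S^+$ at once. For any $\epsilon$, we can take $\bar\rho:=(1-\epsilon)\pi_1^*+\epsilon\rho$.

(b) Let $U_s$ be the open set of $w\in\mathbb R^\Theta$ for which every maximizer of $\sum_\theta w_\theta u_2(\theta,s,a)$ lies in $D_s$. If $s$ is off-path, $U_s$ contains the compact set $\hat P(s)$. If $s$ is on-path, $U_s$ contains $p_{\pi_1^*}(\cdot\mid s)$, so for small $\epsilon$ it contains the compact set $\{p_\rho(\cdot\mid s):\rho\in X\}$. Choose $\zeta$ so that each $U_s$ contains the closed $\zeta$-neighborhood of its compact set in the maximum norm.
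\end{proof}

\subsection{Proof of Lemma \ref{lem:order}}

\begin{proof}
Let all types face the same lists, and fix a realization of them. The ratio in \eqref{eq:index} equals $u_1(\theta,s,q)$ for the mixed action
\[
q(a):=\tilde\E\Big[\sum_{t<\tau}\beta^t\mathbf 1\{\tilde a_t=a\}\Big]\Big/\tilde\E\Big[\sum_{t<\tau}\beta^t\Big].
\]
Let $Q(s,k)\subseteq\Delta(A_s^{\BR})$ be the closure of the set of these mixed actions as $\tau$ varies. It is the same for all types, and
\[
G_\theta(s,k)=\max_{q\in Q(s,k)}u_1(\theta,s,q).
\]
A signal of highest index is a best response to the rational strategy formed by the sender's own maximizers, so it lies in $S_\theta$. Thus $\R_1[\pi_2]\in\Pi_1^\bullet$. Now suppose $\theta'\succsim_s\theta''$.

\textbf{Step 1}: If $\theta''$ sends $s$ when she has used each signal $r$ exactly $n_r$ times, then $G_{\theta'}(s,n_s)>G_{\theta'}(r,n_r)$ for all $r\ne s$.

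Let $q_s\in Q(s,n_s)$ be a maximizer for $\theta''$. For $r\neq s$, let $q_r\in Q(r,n_r)$ be a maximizer for $\theta'$. These mixed actions form a rational receiver strategy, and for all $r\ne s$,
\[
u_1(\theta'',s,q_s)=G_{\theta''}(s,n_s)\ge G_{\theta''}(r,n_r)\ge u_1(\theta'',r,q_r).
\]
So $\theta'\succsim_s\theta''$ gives
\[
G_{\theta'}(s,n_s)\ge u_1(\theta',s,q_s)>u_1(\theta',r,q_r)=G_{\theta'}(r,n_r).
\]

\textbf{Step 2}: $T_{\theta'}(s,j)\le T_{\theta''}(s,j)$ for all $j$. By \eqref{eq:R1}, this proves the lemma.

Suppose instead that $t:=T_{\theta''}(s,j)<T_{\theta'}(s,j)$. During ages $0,\dots,t$, type $\theta'$ uses $s$ less often than $\theta''$ does, so she uses some $r\ne s$ more often. If $k$ is the number of uses of $r$ by $\theta''$ during these ages, then
\begin{equation}\label{eq:cross}
T_{\theta''}(s,j)<T_{\theta''}(r,k)\qquad\text{and}\qquad T_{\theta'}(r,k)<T_{\theta'}(s,j).
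\end{equation}
Keep $r$ fixed, and among all pairs $(j,k)$ satisfying \eqref{eq:cross} take one with the smallest sum. At age $T_{\theta''}(s,j)$, type $\theta''$ has used $r$ some number $k'\le k$ of times. The pair $(j,k')$ also satisfies \eqref{eq:cross}, so $k'=k$. Symmetrically, at age $T_{\theta'}(r,k)$, type $\theta'$ has used $s$ exactly $j$ times. The first fact and Step 1 give $G_{\theta'}(s,j)>G_{\theta'}(r,k)$. By the second fact, $\theta'$ sends $r$ when $s$ has a strictly higher index, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:receiver}}

\begin{proof}
For a number $K\ge1$ to be chosen, let the marginal of $g_2$ for type $\theta$ be Dirichlet on $S_\theta$ with parameters $1+K\lambda(\theta)\bar\rho(s\mid\theta)$.

Fix $\pi_1\in X$, a signal $s\in S^+$, and an age $n$. Put
\[
\rho:=\frac{K\bar\rho+n\pi_1}{K+n}\in X,\qquad L:=(K+n)\rho(s)\ge K\bar\rho(s)>0.
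\]
A receiver of age $n$ has met type $\theta$ a number $N_\theta$ of times, and has seen her send $s$ in $N_{\theta s}$ of them. These counts are binomial, with means $n\lambda(\theta)$ and $n\lambda(\theta)\pi_1(s\mid\theta)$. His belief after $s$ is proportional to $y_\theta/z_\theta$, where
\[
y_\theta:=\frac{\mathbf 1\{s\in S_\theta\}+K\lambda(\theta)\bar\rho(s\mid\theta)+N_{\theta s}}{L},\qquad
z_\theta:=\frac{|S_\theta|+K\lambda(\theta)+N_\theta}{(K+n)\lambda(\theta)}.
\]
Without the first term of each numerator, the means would be exactly $p_\rho(\theta\mid s)$ and $1$. A binomial variance is at most the mean, and $L\le K+n$. So when $L\ge1$,
\[
\E\big[(y_\theta-p_\rho(\theta\mid s))^2\big]\le\frac{L+1}{L^2}\le\frac2L,\qquad
\E\big[(z_\theta-1)^2\big]\le\frac{n+|S|^2}{(K+n)^2\lambda(\theta)^2}\le\frac{1+|S|^2}{\lambda(\theta)^2L}.
\]
If $|y_\theta-p_\rho(\theta\mid s)|$ and $|z_\theta-1|$ are at most $\zeta/4$ for all $\theta$, then $|y_\theta/z_\theta-p_\rho(\theta\mid s)|\le\zeta$ for all $\theta$, and Lemma \ref{lem:static}(b) puts the receiver's action in $D_s$. By Chebyshev's inequality,
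\begin{equation}\label{eq:key}
\Prob(\text{a receiver of age $n$ answers $s$ outside $D_s$})\le\frac{c_0}{L},
\end{equation}
where $c_0:=16\zeta^{-2}\sum_\theta\big(2+(1+|S|^2)/\lambda(\theta)^2\big)$. The bound is trivial when $L<1$, and $c_0$ does not depend on $K$, $n$, or $\pi_1$.

Choose $K$ so that $K\bar\rho(s)\ge c_0/\eta$ for all $s\in S^+$. Then the right side of \eqref{eq:key} is at most $\eta$ at every age, which gives \eqref{eq:deter}. If $s$ is on-path, $\rho\in X$ implies $L\ge(n+1)\min_\theta\lambda(\theta)/2$. Averaging \eqref{eq:key} over ages then gives \eqref{eq:onpath} with $c:=2c_0/\min_\theta\lambda(\theta)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sender}}

\begin{proof}
Let the marginal of $g_1$ for signal $s$ be Dirichlet on $A_s^{\BR}$ with all parameters equal to $1$, except that $a_s$ has parameter $|A|/\eta$ when $s$ is on-path. The prior probability of $a_s$ is then at least $1-\eta$, and the parameters of each marginal sum to at most $W:=|A|+|A|/\eta$. Fix $\theta$, and use the lists of Section \ref{sec:bandit}.

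\textbf{Step 1}: The equilibrium signal keeps a high index.

Let $F$ be the event that, for every $k\ge1$, at most $\eta k$ of the first $k$ entries in the list for $s_\theta$ differ from $a_{s_\theta}$. The maximal inequality for sample means says that if $Z_1,Z_2,\dots$ are i.i.d.\ and nonnegative, then $\Prob(\sup_k(Z_1+\dots+Z_k)/k>\eta)\le\E[Z_1]/\eta$.\footnote{This is Doob's inequality for the reversed martingale of sample means.} Hence
\[
\Prob(F^c)\le\big(1-\pi_2(a_{s_\theta}\mid s_\theta)\big)/\eta.
\]
The sender's predicted response to a signal is a weighted average of her prior prediction and the empirical frequencies. So on $F$ she always assigns probability at least $1-\eta$ to $a_{s_\theta}$ after $s_\theta$. Taking $\tau=1$ in \eqref{eq:index} shows that on $F$, we have $G_\theta(s_\theta,k)\ge v_\theta-\eta$ for all $k\ge0$.

\textbf{Step 2}: Other signals seldom have a high index.

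Fix $s\in S^+\setminus\{s_\theta\}$ and $k\ge1$, and let $\bar u_k$ be the average payoff from the first $k$ entries in the list for $s$. After these entries and any $t$ further observations, the sender's expected payoff from $s$ is at most $\bar u_k+(W+t)/k$, because the prior and the further observations have total weight at most $W+t$. In \eqref{eq:index}, we may replace the payoff at date $t$ by its conditional expectation given earlier responses, and the denominator is at least $1$. Therefore
\[
G_\theta(s,k)\le\bar u_k+\frac Wk+\sum_{t\ge0}\frac{t\beta^t}{k}\le\bar u_k+\frac Bk,\qquad B:=W+\frac1{(1-\delta)^2}.
\]
By \eqref{eq:gap} and \eqref{eq:deter}, $\E[\bar u_k]\le v_\theta-2\eta$, and the variance of $\bar u_k$ is at most $1/k$. So Chebyshev's inequality gives
\begin{equation}\label{eq:tail}
\Prob\big(G_\theta(s,k)\ge v_\theta-\eta\big)\le\frac{\E\big[(\bar u_k-\E[\bar u_k]+B/k)^2\big]}{\eta^2}\le\frac{2(1+B^2)}{\eta^2(k+1)}.
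\end{equation}
The final bound also holds for $k=0$, where it exceeds $1$.

\textbf{Step 3}: Counting deviations.

By Lemma \ref{lem:order}, signals outside $S^+$ are sent with probability zero. On $F$, Step 1 shows that $T_\theta(s,k)$ can be finite only if $G_\theta(s,k)\ge v_\theta-\eta$, and we always have $T_\theta(s,k)\ge k$. Off $F$, we bound the age-weighted frequency of deviations by $1$. So \eqref{eq:R1} gives
\[
1-\R_1[\pi_2](s_\theta\mid\theta)\le\Prob(F^c)+\sum_{s\in S^+\setminus\{s_\theta\}}(1-\gamma)\sum_{k\ge0}\gamma^k\,\Prob\big(G_\theta(s,k)\ge v_\theta-\eta\big).
\]
Step 1 and \eqref{eq:tail} now give the lemma with $c_\delta:=2|S|(1+B^2)/\eta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $g_2$ from Lemma \ref{lem:receiver} and $g_1$ from Lemma \ref{lem:sender}. Neither depends on $\delta$ or $\gamma$. Fix $\delta$, and put $M_\delta:=c/\eta+c_\delta$ and $\Phi(\pi_1):=\R_1[\R_2[\pi_1]]$. For every $\pi_1\in X$, Lemma \ref{lem:order} gives $\Phi(\pi_1)\in C$, while Lemmas \ref{lem:receiver} and \ref{lem:sender} give
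\[
\Phi(\pi_1)(s_\theta\mid\theta)\ge1-M_\delta h(\gamma)\qquad\text{for all }\theta.
\]
Once $\gamma$ is close enough to $1$ that $M_\delta h(\gamma)\le\epsilon$, the continuous map $\Phi$ sends the nonempty compact convex set $X$ into itself. By Brouwer's theorem it has a fixed point $\pi_1$, and $(\pi_1,\R_2[\pi_1])$ is a steady state. The last display and \eqref{eq:onpath} give the bounds in the theorem, since $c\le M_\delta$.

Let $\gamma\to1$ along a sequence on which these steady states converge. The limit is $\delta$-stable under $g$, and it is path-equivalent to $\pi^*$ because $h(\gamma)\to0$. The profiles path-equivalent to $\pi^*$ form a compact set, so these limits converge within that set along some sequence $\delta\to1$. The resulting profile is rationally patiently stable.
\end{proof}

\end{document}
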